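\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\title{A short proof of the limit theorem for the small-increment test\\ of pure jump models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jing, Kong and Liu (2012) test for a diffusion component in high-frequency data by comparing the numbers of small increments at two sampling frequencies. We give a short proof of their main theorem, which finds the limit of the test statistic under both hypotheses and gives a stable central limit theorem under the null. A change of measure makes the transition density explicit. Stable convergence then follows from a product of conditional characteristic functions, with no appeal to a martingale limit theorem. The printed statement needs some corrections, which we justify by examples. In particular, its central limit theorem requires a threshold exponent strictly between $7/10$ and $3/2$.
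\end{abstract}

\section{Introduction}\label{sec:intro}

Asset prices jump, and a process with enough small jumps can look much like a diffusion. Pure jump processes therefore compete with the classical price models, and one would like the data to decide between them.

To formulate the problem, let the price be $Y=X+J$ on $[0,T]$, where
\begin{equation}\label{model}
\begin{split}
X_t&=Y_0+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s,\\
J_t&=\int_0^t\!\!\int_{|x|\le1}x\,(\mu-\nu)(ds,dx)+\int_0^t\!\!\int_{|x|>1}x\,\mu(ds,dx).
\end{split}
\end{equation}
Here $W$ is a Brownian motion and $\mu$ is a jump measure with compensator $\nu$, both relative to a filtration $(\F_t)$. The hypotheses are
\[
H_0:\ \int_0^T\sigma^2(X_s)\,ds>0,\qquad\qquad H_1:\ \int_0^T\sigma^2(X_s)\,ds=0 .
\]

Cont and Mancini (2011) and A\"{\i}t-Sahalia and Jacod (2010) approached this problem through truncated power variations. Jing, Kong and Liu (2012), hereafter JKL, proposed to count small increments, and their Theorem~1 gives a null distribution even when $J$ has infinite variation. Their proof uses a change of measure on each sampling interval, followed by a bivariate stable central limit theorem for martingale arrays. This raises a question: \emph{how much of that machinery does the theorem need?}

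We show that little of it is needed. Under $H_0$ there are three steps.
\begin{itemize}
\item Reveal the whole path of $J$ at time $0$ and remove the drift once, on all of $[0,T]$. The conditional density of an increment is then given by a formula.
\item Subtract the two counts within each block before taking limits. The leading terms of the conditional means cancel, and a single scalar sum remains.
\item Compute the characteristic function of that sum after adding an arbitrary deterministic drift. The drift leaves the computation unchanged, and this is enough for stable convergence.
\end{itemize}
Under $H_1$ we delete the finitely many large jumps and use Fourier inversion. The fundamental theorem of calculus takes care of the drift.

Section~\ref{sec:stat} recalls the statistic. Section~\ref{sec:main} states the theorem and lists the differences from its printed form. Earlier work is discussed in Section~\ref{sec:review}, and the assumptions in Section~\ref{sec:disc}. The proof of the theorem occupies Sections~\ref{app:null} and~\ref{app:alt} of the Appendix.

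The process $Y$ is observed at the times $i\Delta_n$, $0\le i\le n$, where $\Delta_n=T/n$. We write $\phi$ and $\Phi$ for the standard normal density and distribution function.

\section{Test statistics}\label{sec:stat}

\subsection{A motivating example}

Fix $\alpha>0$ and $\varpi>1/2$, and call an increment over a time span $h$ \emph{small} if its absolute value is at most $u_h=\alpha h^\varpi$. A Brownian increment is small with probability $2\Phi(\alpha h^{\varpi-1/2})-1$, which has order $h^{\varpi-1/2}$. For a symmetric $\beta$-stable process the order is $\min(1,h^{\varpi-1/\beta})$, which is much larger. The power of $h$ thus separates the two models, and it can be read off from two values of $h$.

\subsection{The two-scale ratio}

For an integer $k\ge2$, put
\[
I_{s,h}=I(|Y_{s+h}-Y_s|\le u_h),\qquad U(h)=\sum_{i=0}^{[T/h]-1}I_{ih,h},\qquad V_n=\frac{U(\Delta_n)}{U(k\Delta_n)} .
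\]
The statistic of JKL is $V_n$, and large values speak against $H_0$. We abbreviate $c=k^{3/2-\varpi}$.

\section{Main results}\label{sec:main}

\subsection{Model assumptions}

\begin{assumption}\label{a1}
The compensator is $\nu(dt,dx)=dt\,F_t(dx)$ with $F_t=F'+F_t''$, where:

(1) for some $\beta\in(0,2)$, positive constants $a^{(\pm)},\varepsilon^\pm,\gamma$ and a bounded $f$ with $1+|x|^\gamma f(x)>0$,
\[
F'(dx)=\frac{1+|x|^\gamma f(x)}{|x|^{1+\beta}}\big[a^{(+)}I(0<x\le\varepsilon^+)+a^{(-)}I(-\varepsilon^-\le x<0)\big]\,dx;
\]

(2) the possibly random measures $F_t''$ are carried by the complement of $[-\varepsilon^-,\varepsilon^+]$, and their total masses are bounded by a constant.
\end{assumption}

\begin{assumption}\label{a2}
The processes $X$ and $J$ are independent.
\end{assumption}

\begin{assumption}\label{a3}
The function $b$ is bounded and continuous. Either $\sigma\equiv0$, or $\sigma$ lies between two positive constants and has a bounded derivative.
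\end{assumption}

The last assumption is used only under $H_1$. It says that there is no drift when $\beta\le1$.

\begin{assumption}\label{a4}
If $\beta\le1$, then $b\equiv0$ and $\int_{|x|\le1}xF_t''(dx)\equiv0$. Moreover, $\int_{|x|\le1}xF'(dx)=0$ if $\beta<1$, and $F'$ is symmetric if $\beta=1$.
\end{assumption}

JKL phrase Assumption~\ref{a1}(2) by calling $F_t''$ singular with respect to $F'$ and bounding $\int(|x|^{\beta'}\wedge1)F_t''(dx)$ for an unspecified $\beta'$. They explain that the small jumps then form a L\'evy process, and their proof under $H_1$ relies on this. We have written out that meaning. Section~\ref{sec:sing} extends the result to measures $F_t''$ that charge every neighborhood of zero.

\subsection{Asymptotic results}

\begin{theorem}\label{main}
Let Assumptions~\ref{a1}--\ref{a3} hold, and let $\varpi>1/2$ and $k\ge2$.

\textup{(1)} In probability,
\[
V_n\longrightarrow
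\begin{cases}
k^{3/2-\varpi}&\text{under $H_0$, if $\varpi<3/2$},\\
k^{1+(1/\beta-\varpi)\wedge0}&\text{under $H_1$ and Assumption~\ref{a4}, if $\varpi<1+1/\beta$}.
\end{cases}
\]

\textup{(2)} Under $H_0$, if $\varpi>\beta-1/2$ and $7/10<\varpi<3/2$, then
\[
\Delta_n^{(\varpi-3/2)/2}(V_n-c)\longrightarrow\Sigma\,\mathcal N(0,1)\quad\text{stably},\qquad
\Sigma^2=\frac{(1+c)\,c^2}{2\alpha\phi(0)\int_0^T\sigma(X_s)^{-1}ds},
\]
where $\mathcal N(0,1)$ is a standard normal variable independent of $Y$.
\end{theorem}

\begin{corollary}\label{cor}
For $\varpi$ as in part \textup{(2)}, the statistic $\sqrt{U(\Delta_n)}\,(V_n-c)/(c\sqrt{1+c})$ is asymptotically standard normal under $H_0$. It tends to $+\infty$ in probability under $H_1$ and Assumption~\ref{a4}.
\end{corollary}

\begin{remark}\label{rem:diff}
Theorem~\ref{main} goes beyond Theorem~1 of JKL in two respects: part (1) does not need $\varpi>\beta-1/2$, and part (2) is not limited to $k=2$. It also contains three conditions that are not printed there. These are the upper bounds on $\varpi$, the bound $\varpi>7/10$ in part (2), and the condition on $F_t''$ in Assumption~\ref{a4}. Section~\ref{sec:ex} shows that the theorem becomes false if any one of them is dropped.
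\end{remark}

\begin{remark}
In their simulations JKL take $\varpi=3/2$ with $\alpha=\delta(\log n)^\kappa$. Our proof under $H_0$ covers this choice too. Its constants do not depend on $\alpha$, and in the notation of Section~\ref{app:null} it needs only $N\to\infty$ and $\sqrt N e_n\to0$. The first assertion of Corollary~\ref{cor} therefore remains true.
\end{remark}

\section{A review of other approaches}\label{sec:review}

The only earlier proof that we know is that of JKL. Kong, Liu and Jing (2015) treat more general volatility with a different statistic, and Todorov and Tauchen (2014) study the empirical distribution function of rescaled increments. We compare our argument with that of JKL and record where its ingredients come from.

\begin{itemize}
\item The transformation $\int dx/\sigma(x)$ and Girsanov's theorem already appear in JKL. They change the measure on each interval and must then estimate each likelihood ratio. We change it on $[0,T]$ and never estimate the likelihood ratio. Removing a drift in this way is a standard device for stable convergence; see Mykland and Zhang (2009).

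\item JKL apply Theorem~IX.7.28 of Jacod and Shiryaev (2003), which requires asymptotic orthogonality to the martingales of both $X$ and $J$. We avoid the theorem and these verifications. Dividing by a product of conditional characteristic functions is the classical principle of conditioning [Jakubowski (1986)], of which Peccati and Taqqu (2006) give stable versions. Here stability comes from repeating one computation under every deterministic drift.

\item Under $H_1$, JKL infer the probability of a shrinking interval from weak convergence. That step calls for a local limit theorem, and it must allow for a drift that depends on the small jumps. Lemmas~\ref{levy} and~\ref{drift} supply both. The first is the usual Fourier argument. The second is an elementary form of Duhamel's perturbation formula, which Bogdan and Jakubowski (2007), among others, use for stable processes with drift.
\end{itemize}

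\section{Discussions on the assumptions}\label{sec:disc}

Nothing in this section is used in the proof of Theorem~\ref{main}.

\subsection{The added conditions cannot be dropped}\label{sec:ex}

In the first two examples, $L$ is a L\'evy process with a symmetric L\'evy measure $F'$ as in Assumption~\ref{a1}, and no drift.

\begin{example}
Take $Y=W+L$ with $\varpi\ge3/2$, or $Y=L$ with $\varpi\ge1+1/\beta$. The increments are independent, and each is small with probability $O(h)$; in the second case this follows from Lemma~\ref{levy}. Hence $\liminf P(U(k\Delta_n)=0)>0$, and $V_n$ is undefined with nonvanishing probability.
\end{example}

\begin{example}
Take $Y=W+L$ with $\beta\le1$ and $1/2<\varpi\le7/10$, so that $\varpi>\beta-1/2$. We use the notation of Section~\ref{app:null}, with $r<\varpi+1/2$. Since $\Phi(z+p)-\Phi(z-p)=2\Phi(p)-1+O(p\min(1,z^2))$, Lemma~\ref{jump} gives
\[
EI_{s,h}=2\phi(0)p_h\{1-p_h^2/6+O(p_h^4+h^{1-r/2})\}.
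\]
It follows that
\[
E\zeta_n=\tfrac13\phi(0)T\alpha^{5/2}(k^{2\varpi-1}-1)\,\Delta_n^{(10\varpi-7)/4}(1+o(1))+o(1).
\]
The blocks are independent, so $\zeta_n-E\zeta_n$ is asymptotically centered normal. Thus the left side in part (2) diverges if $\varpi<7/10$, and its limit has a nonzero mean if $\varpi=7/10$. The term $p_h^2$ responsible for this is missing from Lemma~1 of JKL.
\end{example}

\begin{example}
Take $X\equiv0$, $\beta<1$, $\varpi=1$, $\alpha=\varepsilon^\pm=1/2$ and $F_t(dx)=|x|^{-1-\beta}dx+\delta_1(dx)$. Only the condition on $F_t''$ in Assumption~\ref{a4} fails. Apart from finitely many jumps, $Y_t=S_t-t$ with $S$ symmetric $\beta$-stable. Scaling and the tail behavior of $S_1$ give $P(|S_h-h|\le h/2)\sim Ch^{1-\beta}$. Hence $V_n\to k^\beta$, whereas part (1) would give $k$.
\end{example}

\subsection{Infinitely active $F''$}\label{sec:sing}

One may also read ``singular'' in the measure-theoretic sense, with $\beta'<\beta$ as in A\"{\i}t-Sahalia and Jacod (2009). The proof of JKL under $H_1$ does not apply to that reading. Our method gives the following result, which does not even require singularity.

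\begin{proposition}\label{ext}
Replace Assumption~\ref{a1}\textup{(2)} by the condition that $\int(|x|^{\beta'}\wedge1)F_t''(dx)$ is bounded by a constant, for some $0\le\beta'<\beta$. Then Theorem~\ref{main} remains true, provided that under $H_1$ with $\beta<1$ we have $\beta'<1-\varpi\beta(1-\beta)$.
\end{proposition}

The proviso is automatic if $\varpi\le1/\beta$, and also if $\varpi\le3/2$ and $\beta'\le2/3$. We make no claim when it fails.

\appendix
\section{Appendix}

We write $\Delta=\Delta_n\le1/k$, and $C$ for a nonrandom constant that may change from line to line. The symbol $E_s$ denotes conditional expectation at time $s$ in the filtration being used. Both laws of large numbers rest on one observation. If $N_h\to\infty$ as $h\to0$, then
\begin{equation}\label{lln}
N_h^{-1}\sum_iE_{ih}I_{ih,h}\to A\ \text{ in }L^1\quad\Longrightarrow\quad U(h)/N_h\to A\ \text{ in probability}.
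\end{equation}
Indeed, $\sum_i(I_{ih,h}-E_{ih}I_{ih,h})$ has orthogonal terms, so its second moment is at most $EU(h)=O(N_h)$.

\subsection{Proof of Theorem~\ref{main} under $H_0$}\label{app:null}

Let $1/2<\varpi<3/2$, and put
\[
p_h=u_h/\sqrt h,\qquad N_h=p_h/h,\qquad a_s=2\phi(0)/\sigma(X_s),\qquad A=\int_0^Ta_s\,ds .
\]
Write $p=p_\Delta$ and $N=N_\Delta$. Then $p\to0$, $N\to\infty$, $cN_{k\Delta}=N$ and $cp_{k\Delta}=kp$. Define
\[
\zeta_n=N^{-1/2}\{U(\Delta)-cU(k\Delta)\}.
\]

\begin{proposition}\label{null}
For $h=\Delta$ and $h=k\Delta$, we have $U(h)/N_h\to A$ in probability. If also $\varpi>\max(\beta-1/2,\,7/10)$, then $\zeta_n\to\sqrt{(1+c)A}\,\mathcal N(0,1)$ stably.
\end{proposition}

The first assertion gives $V_n\to c$. Since $\sqrt N(V_n-c)=\zeta_n/\{U(k\Delta)/N\}$, where the denominator tends to $A/c$ and $N=\alpha\Delta^{\varpi-3/2}$, the second gives part (2). The first half of Corollary~\ref{cor} follows as well.

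To prove the proposition, fix $r$ with $\max(1,\beta)<r<2$. For its second assertion, choose also $r<\varpi+1/2$. All that we use about the jumps, besides their independence of $X$, is that $\int(|x|^r\wedge1)F_t(dx)\le C$.

\begin{lemma}\label{jump}
For $h\le1$, we have $E\min\{1,(J_{s+h}-J_s)^2/h\}\le Ch^{1-r/2}$.
\end{lemma}

\begin{proof}
Let $\Gamma(y)=y^2/(h+y^2)\ge\frac12\min(1,y^2/h)$. Then $0\le\Gamma\le1$, $|\Gamma'|\le Ch^{-1/2}$ and $|\Gamma''|\le Ch^{-1}$. Because $1<r<2$,
\[
|\Gamma(y+x)-\Gamma(y)-x\Gamma'(y)I(|x|\le1)|\le Ch^{-r/2}(|x|^r\wedge1).
\]
Apply It\^o's formula to $\Gamma(J_t-J_s)$ on $[s,s+h]$ and take expectations.
\end{proof}

\medskip\noindent\emph{Change of measure.}
Let $\G_t$ be generated by $(X_s)_{s\le t}$ and the whole path of $J$. By Assumption~\ref{a2}, $W$ is a $(\G_t)$-Brownian motion. The function $\Lambda(x)=\int_0^xdy/\sigma(y)$ has a Lipschitz derivative, so It\^o's formula applies and gives
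\[
B_t:=\Lambda(X_t)-\Lambda(X_0)=W_t+\int_0^t(b/\sigma-\sigma'/2)(X_s)\,ds .
\]
The integrand is bounded. By Girsanov's theorem, $B$ is a $(\G_t)$-Brownian motion under a probability $Q$ that is equivalent to $P$ on $\G_T$ and equal to $P$ on $\G_0$. For a deterministic step function $\eta$, set
\[
\mathcal E^\eta=\exp\Big(\int_0^T\eta_s\,dB_s-\frac12\int_0^T\eta_s^2\,ds\Big),\qquad dQ^\eta=\mathcal E^\eta\,dQ .
\]
Under $Q^\eta$, the process $B_t-\int_0^t\eta_s\,ds$ is a $(\G_t)$-Brownian motion, and $J$ keeps its law. We now fix $\eta$ and work under $Q^\eta$, with the filtration $(\G_t)$. Constants may depend on $\eta$.

\begin{lemma}\label{step}
Let $\Delta\le h\le k\Delta$, and put $e_n=p^2+\Delta^{1-r/2}$.

\textup{(1)} Given $\G_t$, the variable $Y_{t+h}$ lies in a $\G_t$-measurable interval of length $O(u_\Delta)$ with probability at most $Cp$.

\textup{(2)} If $s\le t\le s+k\Delta$, then $E|E_sI_{t,h}-p_ha_s|\le Cpe_n$.
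\end{lemma}

\begin{proof}
Given $\G_t$, the increment $j=J_{t+h}-J_t$ is known, and $X_{t+h}-X_t$ has the density
\[
w\longmapsto\frac1{\sqrt h\,\sigma(X_t+w)}\,\phi\bigg(\frac{\Lambda(X_t+w)-\Lambda(X_t)-\int_t^{t+h}\eta_v\,dv}{\sqrt h}\bigg).
\]
This is at most $C/\sqrt h$, which proves (1). Now $\Lambda$ is Lipschitz, $1/\sigma$ is bounded and Lipschitz, and $|\phi(x)-\phi(0)|\le C\min(1,x^2)$. So $\sqrt h$ times the density differs from $a_t/2$ by at most
\[
C\min(1,|w|+w^2/h+h)\le C\{\sqrt h+\min(1,w^2/h)\}.
\]
Integrate over $|w+j|\le u_h$, where $w^2/h\le2p_h^2+2j^2/h$, to get
\[
|E_tI_{t,h}-p_ha_t|\le Cp_h\{\sqrt h+p_h^2+\min(1,j^2/h)\}.
\]
Part (2) follows from Lemma~\ref{jump} and $E|a_t-a_s|\le CE|B_t-B_s|\le C\sqrt\Delta\le Ce_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{null}]
By Lemma~\ref{step}(2), $N_h^{-1}\sum_iE_{ih}I_{ih,h}$ is within $Ce_n$ in $L^1$ of the Riemann sum $h\sum_ia_{ih}$. So \eqref{lln} gives the first assertion under $Q^\eta$, and hence under the equivalent measure $P$.

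For the second assertion, the conditions on $\varpi$ and $r$ ensure that
\[
\sqrt N\,e_n=O\big(\Delta^{(10\varpi-7)/4}+\Delta^{(\varpi+1/2-r)/2}\big)\to0 .
\]
Let $s$ run over the left endpoints $0,k\Delta,2k\Delta,\dots$ of the $[n/k]$ complete blocks, and put
\[
\xi_s=\sum_{l=0}^{k-1}I_{s+l\Delta,\Delta}-cI_{s,k\Delta}.
\]
Fewer than $k$ increments are left over, so we may take $\zeta_n=N^{-1/2}\sum_s\xi_s$.

\medskip\noindent\emph{Moments of a block.}
Given $\G_s$, two different indicators in $\xi_s$ both equal $1$ with probability at most $Cp^2$. If their increments end at different times, this follows by applying Lemma~\ref{step}(1) first to the last step of the later one and then to the earlier one. The remaining pair consists of the long increment and the last short one. If both are small, then $|Y_{s+(k-1)\Delta}-Y_s|\le Cu_\Delta$, and the same argument applies.

Lemma~\ref{step}(2) and $cp_{k\Delta}=kp$ now give, with errors measured in $L^1$,
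\[
E_s\xi_s=O(pe_n),\qquad E_s\xi_s^2=(1+c)kp\,a_s+O(pe_n+p^2).
\]
There are $O(N/p)$ blocks, so in $L^1$,
\begin{equation}\label{mom}
N^{-1/2}\sum_sE_s\xi_s\to0,\qquad N^{-1}\sum_sE_s\xi_s^2\to A':=(1+c)A .
\end{equation}

\noindent\emph{The characteristic function.}
Fix a real $\lambda$, and put $\varphi_s=E_s\exp(\ii\lambda\xi_s/\sqrt N)$ and $\Pi_n=\prod_s\varphi_s$. Since $|\xi_s|\le C$ and $E_s|\xi_s|\le Cp$, Taylor's formula gives
\[
\varphi_s-1=\frac{\ii\lambda}{\sqrt N}E_s\xi_s-\frac{\lambda^2}{2N}E_s\xi_s^2+O(pN^{-3/2}).
\]
In particular, $\sum_s|\varphi_s-1|^2\le Cp\to0$ and $\operatorname{Re}\varphi_s\ge1-Cp/N=1-C\Delta$. By \eqref{mom}, $\Pi_n\to e^{-\lambda^2A'/2}$ in probability, and $|\Pi_n|\ge1/C$ for large $n$. Conditioning on one block at a time, starting from the last, yields
\[
E_0[e^{\ii\lambda\zeta_n}/\Pi_n]=1 .
\]
Let $R_n=\exp(\ii\lambda\zeta_n+\lambda^2A'/2)$. The difference $R_n-e^{\ii\lambda\zeta_n}/\Pi_n$ is bounded and tends to $0$ in probability. Therefore
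\begin{equation}\label{weak}
E_Q[GR_n]\to E_Q[G]
\end{equation}
whenever $G=G_0\mathcal E^\eta$ with $G_0$ bounded and $\G_0$-measurable.

\medskip\noindent\emph{Stability.}
The variables $R_n$ are uniformly bounded and do not depend on $\eta$. The exponentials $\mathcal E^\eta$ span a dense subspace of $L^2(\sigma(B),Q)$ [Revuz and Yor (1999), Lemma~V.3.1], and $\G_T=\G_0\vee\sigma(B)$. So the products $G_0\mathcal E^\eta$ span a dense subspace of $L^1(\G_T,Q)$, and \eqref{weak} holds for every $G$ in that space. Taking $G=G'e^{-\lambda^2A'/2}\,dP/dQ$, with $G'$ bounded and $\G_T$-measurable, we obtain
\[
E_P[G'e^{\ii\lambda\zeta_n}]\to E_P[G'e^{-\lambda^2A'/2}].
\]
This is the asserted stable convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{main} under $H_1$}\label{app:alt}

We return to $P$ and $(\F_t)$. A jump measure with compensator $dt\,F'(dx)$ is a Poisson measure relative to the filtration [Jacod and Shiryaev (2003), Theorem~II.4.8]. Applying this to the jumps in $[-\varepsilon^-,\varepsilon^+]$ gives
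\begin{equation}\label{dec}
Y_t=Y_0+L_t+\int_0^t\tilde b_v\,dv+(\text{a finite sum of jumps}).
\end{equation}
Here $L$ is an $(\F_t)$-L\'evy process with exponent $\int\{e^{\ii\lambda x}-1-\ii\lambda xI(\beta>1)\}F'(dx)$, read as $\int(\cos\lambda x-1)F'(dx)$ if $\beta=1$. The drift $\tilde b$ is bounded and adapted, and it vanishes for $\beta\le1$ by Assumption~\ref{a4}.

Let $S$ be the stable variable whose exponent is given by the same formula with the L\'evy density $a^{(\pm)}|x|^{-1-\beta}$ on the two half-lines. Put $\pi_h=P(|S|\le\alpha h^{\varpi-1/\beta})$.

\begin{proposition}\label{alt}
If $\varpi<1+1/\beta$, then $hU(h)/\pi_h\to T$ in probability as $h\to0$.
\end{proposition}

By the next lemma, $\pi_h$ is asymptotic to a positive multiple of $h^{(\varpi-1/\beta)\vee0}$. The proposition thus gives $V_n\to k^{1+(1/\beta-\varpi)\wedge0}$. This limit exceeds $c$ and $U(\Delta)\to\infty$, so Corollary~\ref{cor} follows too.

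\begin{lemma}\label{levy}
For $0<t\le1$, the variable $L_t$ has a smooth density $q_t$ with $\|q_t\|_\infty\le\|q_t'\|_1\le Ct^{-1/\beta}$. As $t\to0$, the density of $t^{-1/\beta}L_t$ converges uniformly to the density $q$ of $S$, which is continuous and positive.
\end{lemma}

\begin{proof}
Choose $c_0>0$ and a finite measure $F^*$ with $F'+F^*\ge c_0|x|^{-1-\beta}dx$. Let $\bar q_t$ be the symmetric stable density with L\'evy measure $tc_0|x|^{-1-\beta}dx$. As a scale mixture of centered normal densities, it is positive and unimodal, so $\|\bar q_t'\|_1=2\bar q_t(0)=Ct^{-1/\beta}$.

The law of $L_t$ convolved with the compound Poisson law $\exp^*\{t(F^*-\|F^*\|\delta_0)\}$ has $\bar q_t$ as a convolution factor. Replacing $t$ by $-t$ inverts the compound Poisson law. Hence $q_t=\bar q_t*\chi_t$ for a signed measure $\chi_t$ of total variation at most $e^{2t\|F^*\|}$. This proves the bounds. It also shows that the characteristic function of $t^{-1/\beta}L_t$ is at most $Ce^{-|\lambda|^\beta/C}$ in modulus.

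The L\'evy density of $t^{-1/\beta}L_t$ is at most $C|x|^{-1-\beta}$ and tends pointwise to that of $S$. So the characteristic functions converge pointwise, and then in $L^1$, by dominated convergence. Fourier inversion gives uniform convergence of the densities. Finally, $q>0$ because $q$ has a symmetric stable convolution factor.
\end{proof}

\begin{lemma}\label{drift}
There are numbers $\epsilon_h\to0$ such that, for every $s$ and every bounded interval $H$,
\[
\bigg|P\Big(h^{-1/\beta}\Big\{L_{s+h}-L_s+\int_s^{s+h}\tilde b_v\,dv\Big\}\in H\;\Big|\;\F_s\Big)-\int_Hq\,\bigg|\le\epsilon_h|H| .
\]
\end{lemma}

\begin{proof}
For $\beta\le1$ this is Lemma~\ref{levy}, so let $\beta>1$. Condition on an arbitrary event of $\F_s$ with positive probability, and move the time origin to $s$. The constants below depend on neither choice.

Put $D_t=\int_0^t\tilde b_v\,dv$ and $Z=L+D$. For $0\le g\in C_c^\infty$, let $\Theta(t)=\sup_yEg(y+Z_t)$. The fundamental theorem of calculus gives
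\[
g(y+Z_t)-g(y+L_t)=\int_0^t\tilde b_v\,g'(y+L_t+D_v)\,dv .
\]
Now $L_t+D_v=Z_v+(L_t-L_v)$, and the last increment is independent of $\F_v$. After integration by parts, the conditional mean of $g'(y+L_t+D_v)$ given $\F_v$ is $-\int g(y+Z_v+x)q_{t-v}'(x)\,dx$. Hence
\begin{equation}\label{duh}
|Eg(y+Z_t)-Eg(y+L_t)|\le C\int_0^t(t-v)^{-1/\beta}\,\Theta(v)\,dv .
\end{equation}
Let $M=\sup_{t\le h}t^{1/\beta}\Theta(t)$, which is finite since $g$ is bounded. For $t\le h$, the right side of \eqref{duh} is at most $CMt^{1-2/\beta}$, while $Eg(y+L_t)\le C\|g\|_1t^{-1/\beta}$. Thus
\[
M\le C\|g\|_1+CMh^{1-1/\beta},
\]
and so $M\le C\|g\|_1$ for small $h$. Then \eqref{duh} gives $|Eg(Z_h)-Eg(L_h)|\le C\|g\|_1h^{1-2/\beta}$. Letting $g$ tend boundedly to the indicator of $h^{1/\beta}H$ turns this bound into $C|H|h^{1-1/\beta}$. Lemma~\ref{levy} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{alt}]
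We have $\pi_h/h\to\infty$. Deleting the finite sum in \eqref{dec} changes $U(h)$ by at most the number of its terms, so we may delete it. Apply Lemma~\ref{drift} with $H=\{x:|x|\le\alpha h^{\varpi-1/\beta}\}$. If $\varpi\ge1/\beta$, then $|H|\le C\pi_h$, and
\begin{equation}\label{local}
E_sI_{s,h}=\pi_h(1+o(1))\quad\text{uniformly in $s$ and $\omega$}.
\end{equation}
If $\varpi<1/\beta$, then $H$ eventually contains any fixed interval. The lemma, applied to a large fixed interval, shows that both sides of \eqref{local} tend to $1$. In either case \eqref{lln} applies with $N_h=\pi_h/h$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{Proof of the extension in Proposition~\ref{ext}}

Section~\ref{app:null} applies unchanged. Under $H_1$ it suffices to prove \eqref{local}. Condition and shift time as in Lemma~\ref{drift}, but now let $Z_t=Y_t-Y_0$, and let $L$ be any L\'evy process with the exponent given after \eqref{dec}. For $0\le g\in C_c^\infty$, put $g_\tau(z)=Eg(z+L_\tau)$. In It\^o's formula for $g_{t-v}(y+Z_v)$, the terms involving $F'$ cancel the time derivative. This leaves
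\[
Eg(y+Z_t)-Eg(y+L_t)=\int_0^tE\,\mathcal B_vg_{t-v}(y+Z_v)\,dv,
\]
where, for a bounded adapted $\hat b$,
\[
\mathcal B_vg(z)=\hat b_vg'(z)+\int\{g(z+x)-g(z)-xg'(z)I(|x|\le1)\}F_v''(dx).
\]

\emph{Case $\beta>1$.} Take $\max(1,\beta')<r<\beta$. Writing the integrand for $|x|\le1$ as $\int_0^x\{g'(z+w)-g'(z)\}dw$, we get
\[
|\mathcal B_vg_\tau(z)|\le C\|g_\tau\|_\infty+C|g_\tau'(z)|+C\int|g_\tau'(z+w)-g_\tau'(z)|\,|w|^{-r}dw .
\]
Since $q_\tau''=q_{\tau/2}'*q_{\tau/2}'$, Lemma~\ref{levy} gives $\|q_\tau'(\cdot+w)-q_\tau'\|_1\le C\tau^{-1/\beta}\min(1,|w|\tau^{-1/\beta})$. So the last two terms are at most $\int g(z+x)K_\tau(x)\,dx$ for a nonrandom $K_\tau\ge0$ with $\|K_\tau\|_1\le C\tau^{-r/\beta}$. The first term is at most $C\|g\|_1\tau^{-1/\beta}$. Hence \eqref{duh} holds with the right side
\[
C\|g\|_1+C\int_0^t(t-v)^{-r/\beta}\Theta(v)\,dv .
\]
As before, $M\le C\|g\|_1$ for small $h$. At $t=h$ the bound is then $C\|g\|_1(1+h^{1-(r+1)/\beta})=o(h^{-1/\beta})\|g\|_1$, and \eqref{local} follows in the same way.

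\emph{Case $\beta\le1$.} Take $\beta'<r<\beta$. By Assumption~\ref{a4} the terms in $g'(z)$ disappear, so
\[
|\mathcal B_vg_\tau(z)|\le C\int|g_\tau'(w)|(1+|z-w|^{-r})\,dw,\qquad\|g_\tau'\|_1\le\min(\|g'\|_1,C\|g\|_1\tau^{-1/\beta}).
\]
Put $m(v)=1+\sup_yE|y+Z_v|^{-r}$. Letting $g$ decrease to the indicator of $[-\rho,\rho]$ with $\|g'\|_1=2$ gives
\begin{equation}\label{fv}
|P(|y+Z_t|\le\rho)-P(|y+L_t|\le\rho)|\le C\int_0^t\min\{1,\rho(t-v)^{-1/\beta}\}\,m(v)\,dv .
\end{equation}
Integrating against $r\rho^{-1-r}d\rho$ and using Lemma~\ref{levy}, we find
\[
m(t)\le Ct^{-r/\beta}+C\int_0^t(t-v)^{-r/\beta}m(v)\,dv .
\]
If $m$ is bounded, the argument used for $M$ gives $m(t)\le Ct^{-r/\beta}$ for small $t$. In general, add an independent $\mathcal N(0,\epsilon)$ variable to the starting point. This makes $m$ bounded without changing the constants, and Fatou's lemma lets $\epsilon\to0$.

Finally, put $y=0$, $t=h$ and $\rho=u_h$ in \eqref{fv}. Since $\min(1,x)\le x^\kappa$, its right side is at most $Ch^{\kappa(\varpi-1/\beta)+1-r/\beta}$ for each $0\le\kappa<\beta$. If $\varpi\le1/\beta$, this is $o(\pi_h)$ with $\kappa=0$. Otherwise take $\kappa$ close to $\beta$ and $r$ close to $\beta'$; the bound is then $o(\pi_h)$ because $\beta'<1-\varpi\beta(1-\beta)$. As $P(|L_h|\le u_h)\sim\pi_h$ by Lemma~\ref{levy}, this proves \eqref{local}. \qed

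\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

A\"{\i}t-Sahalia, Y. and Jacod, J. (2009). Estimating the degree of activity of jumps in high frequency data. \emph{Ann. Statist.} \textbf{37} 2202--2244.

A\"{\i}t-Sahalia, Y. and Jacod, J. (2010). Is Brownian motion necessary to model high-frequency data? \emph{Ann. Statist.} \textbf{38} 3093--3128.

Bogdan, K. and Jakubowski, T. (2007). Estimates of heat kernel of fractional Laplacian perturbed by gradient operators. \emph{Comm. Math. Phys.} \textbf{271} 179--198.

Cont, R. and Mancini, C. (2011). Nonparametric tests for pathwise properties of semimartingales. \emph{Bernoulli} \textbf{17} 781--813.

Jacod, J. and Shiryaev, A. N. (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, Berlin.

Jakubowski, A. (1986). Principle of conditioning in limit theorems for sums of random variables. \emph{Ann. Probab.} \textbf{14} 902--915.

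Jing, B.-Y., Kong, X.-B. and Liu, Z. (2012). Modeling high-frequency financial data by pure jump processes. \emph{Ann. Statist.} \textbf{40} 759--784.

Kong, X.-B., Liu, Z. and Jing, B.-Y. (2015). Testing for pure-jump processes for high-frequency data. \emph{Ann. Statist.} \textbf{43} 847--877.

Mykland, P. A. and Zhang, L. (2009). Inference for continuous semimartingales observed at high frequency. \emph{Econometrica} \textbf{77} 1403--1445.

Peccati, G. and Taqqu, M. S. (2006). Stable convergence of generalized stochastic integrals and the principle of conditioning: $L^2$ theory. arXiv:math/0604527.

Revuz, D. and Yor, M. (1999). \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, Berlin.

Todorov, V. and Tauchen, G. (2014). Limit theorems for the empirical distribution function of scaled increments of It\^o semimartingales at high frequencies. arXiv:1407.0518.

\endgroup
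\end{document}
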